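# High-Temperature Out-Of-Time-Ordered Correlators for Anharmonic Oscillators: Growth, Crossover and Plateau

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal out-of-time-ordered correlator (OTOC) of the quartic oscillator has been reported to rise like a power of time and to saturate near $2\langle x^2\rangle_T\langle p^2\rangle_T$. I prove an explicit high-temperature formula for the OTOC of every confining polynomial potential of degree $2N\ge4$. Its relative error vanishes uniformly from $t=0$ up to any power of $T$. The rise is quadratic and ends at $t\propto T^{1/N}$. The plateau exceeds $2\langle x^2\rangle_T\langle p^2\rangle_T$ by the factor $\frac{N+3}{N+1}$, which is $\frac53$ for the quartic oscillator. The spectral form factor has its dip at $t\propto(T\ln T)^{-(N-1)/2N}$ and recovers without a linear ramp.

## I. Introduction

OTOCs of quantum mechanical systems can be computed from energy levels and position matrix elements [1]. In chaotic systems they are expected to saturate at $2\langle x^2\rangle_T\langle p^2\rangle_T$ [1,2]. Romatschke [3] evaluated the OTOC of the integrable quartic oscillator numerically, and found a power-like rise followed by a plateau roughly consistent with this value. He also proposed studying the rise, and the dip time of the spectral form factor, as functions of the power in the potential.

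Huang added a harmonic term and used perturbation theory with numerical mode sums. He reported quadratic growth at second order, a window of exponential growth at third order, and again saturation near $2\langle x^2\rangle_T\langle p^2\rangle_T$ [4]. Quadratic growth is also expected semiclassically for integrable motion [5], and action-angle methods have been used for the related problem of fidelity decay [6]. I am not aware of a controlled calculation that continues the growth into the plateau.

In this work, I give such a calculation at high temperature for all confining polynomial potentials, including those of Refs. [3,4]. It shows that the proposed saturation value is too small by a constant factor. It also answers both questions of Ref. [3] for integer $N$. All decimal numbers below are values of closed formulas.

## II. Out-of-time-ordered correlators for polynomial potentials

I use the units of Refs. [1,3], with

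$$H=p^2+V(x),\qquad V(x)=V_0(x)+(\text{real polynomial of lower degree}),\qquad V_0=\frac{x^{2N}}4,$$

where $N\ge2$ is an integer. The eigenvalues $E_0<E_1<\dots$ are simple. I choose real eigenfunctions $\psi_n$ with $\langle n+1|x|n\rangle\ge0$. For $\beta=1/T$ and $t\ge0$, the microcanonical and thermal OTOCs are

$$c_n(t)=\big\|[x(t),p]\psi_n\big\|^2,\qquad O_T(t)=\frac1{Z(\beta)}\sum_ne^{-\beta E_n}c_n(t),\qquad Z(\beta)=\sum_ne^{-\beta E_n}.$$

Three exponents will recur:

$$\alpha=\frac{2N}{N+1}\in(1,2),\qquad s=\frac1\alpha,\qquad \xi=\frac1{N+1}=1-\frac\alpha2 .$$

I write $\nu=n+\frac12$ and $[a]=1+|a|$. The constants $c,C,C_k$ are positive and may depend on $V$, but not on $n$, $t$ or $T\geq1$. The notation $f\simeq g$ means $f/g\to1$.

### Spectral form factor

The normalized spectral form factor is $g(\beta,t)=|Z(\beta+it)|^2/Z(\beta)^2$, as in Ref. [3].

## III. Highly excited states of the anharmonic oscillator

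In action-angle variables, the classical motion in the potential $V_0$ is

$$E=\kappa I^\alpha,\qquad x=I^\xi X(\theta),\qquad p=I^{1-\xi}P(\theta),\qquad \dot\theta=\Omega I^{\alpha-1},$$

where $\Omega=\alpha\kappa$ and $\kappa^{-s}=\frac{2^{1/N}}{\pi N}B(\frac1{2N},\frac32)$. The angle vanishes at the right turning point.

Let $X_a,P_a$ be the coefficients of $e^{ia\theta}$ in $X,P$, and let a bar denote the average over $\theta$. Hamilton's equations and the virial theorem give

$$\Omega X'=2P,\qquad \Omega P'=-V_0'(X),\qquad \overline{P^2}=\Omega/2. \tag{1}$$

Parity gives $X_0=P_0=0$. Also $X_1>0$, because $X$ is even and decreases on $[0,\pi]$.

Helffer and Robert [7] proved that the eigenvalues have a complete asymptotic expansion

$$E_n\sim\sum_{j\ge0}\kappa_j\,\nu^{\alpha-j/(N+1)},\qquad\kappa_0=\kappa. \tag{2}$$

For $V=V_0$ one has, more precisely, $E_n=\kappa\nu^\alpha(1+O(\nu^{-2}))$ [8].

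Finite differences of (2) can be taken term by term. Set $E_m=0$ for $m<0$ and define

$$\Delta_{ab}(n)=E_{n+a+b}-E_{n+a}-E_{n+b}+E_n .$$

For fixed $a,b$ and $n\to\infty$,

$$E_{n+a}-E_n=\Omega\nu^{\alpha-1}(a+o(1)),\qquad \Delta_{ab}=(\alpha-1)\Omega\nu^{\alpha-2}(ab+o(1)). \tag{3}$$

There are also the uniform bounds

$$|E_{n+a}-E_n|\ge c|a|\nu^{\alpha-1}\quad(a\ge-n),\qquad|\Delta_{ab}|\le C\nu^{\alpha-2}(|a|+|b|)^2. \tag{4}$$

The first follows by summing consecutive gaps. The second follows by summing $|ab|$ second differences if $|a|+|b|\le\nu/2$, and from $|E_m|\le C[m]^\alpha$ otherwise.

For $q=x$ or $p$, put $q_a(n)=\langle n+a|q|n\rangle$, with the value zero if either level is negative. Let $(d,Q)=(\xi,X)$ for $q=x$, and $(d,Q)=(1-\xi,P)$ for $q=p$. The following is Heisenberg's correspondence between matrix elements and Fourier coefficients, with its first correction (cf. [9]). Appendix A proves it with the uniformity needed here.

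**Lemma 1.** *For every $k$ and all $n\geq0$, $a\in\mathbb Z$,*

$$|q_a(n)|\le C_k\nu^d[a]^{-k},\qquad|q_a(n+1)-q_a(n)|\le C_k\nu^{d-1}[a]^{-k}. \tag{5}$$

*For fixed $a$ and $n\to\infty$,*

$$\nu^{-d}q_a(n)\to Q_a,\qquad\nu^{1-d}\big(q_a(n+1)-q_a(n)\big)\to d\,Q_a. \tag{6}$$

*If $V=V_0$, then*

$$\sum_a\Big|\nu^{-d}q_a(n)-\Big(1+\frac{ad}{2\nu}\Big)Q_a\Big|^2=O(\nu^{-4}). \tag{7}$$

At late times, the phases of neighboring levels are far apart, so sums over $n$ cannot be replaced by integrals. Cancellation still occurs, because the exponents in (3) are not integers. The next lemma is proved in Appendix B.

**Lemma 2.** *Let the real sequence $\phi_n$ have a complete asymptotic expansion in decreasing powers of $\nu$, with nonzero leading term proportional to $\nu^\gamma$, where $0<|\gamma|<1$. For $w$ continuous on $[u_1,u_2]\subset(0,\infty)$, set*

$$S_M(t)=\frac1M\sum_{u_1\le\nu/M\le u_2}w(\nu/M)\,e^{it\phi_n}.$$

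*As $M\to\infty$, the following hold.*

*(i) $S_M(t)\to0$ if $tM^\gamma\to\infty$ and $t\le M^A$ for some fixed $A$.*

*(ii) The mean of $|S_M|^2$ over any time interval of length $\ell$ tends to zero if $\ell M^\gamma\to\infty$.*

## IV. Analytic form of $c_n(t)$ for large $n$

Inserting complete sets of states gives the exact formula

$$c_n(t)=\sum_{a+b=a'+b'}B_{ab}B_{a'b'}^*\,e^{it(E_{n+a}-E_{n+a'})},\qquad B_{ab}=U_{ab}\big(e^{it\Delta_{ab}}-1\big)+W_{ab}, \tag{8}$$

where

$$U_{ab}=x_a(n+b)\,p_b(n),\qquad W_{ab}=\big(x_a(n+b)-x_a(n)\big)p_b(n)-\big(p_b(n+a)-p_b(n)\big)x_a(n).$$

The slow frequencies $\Delta_{ab}$ generalize the second difference identified in Ref. [3]. By (6),

$$U_{ab}/\nu\to X_aP_b,\qquad W_{ab}\to\big(\xi b-(1-\xi)a\big)X_aP_b. \tag{9}$$

Next, $|q_a(n+b)-q_a(n)|\le C_k\nu^{d-1}|b|[a]^{-k}$. For $|b|\le\nu/2$ this follows by telescoping the second bound in (5), and for larger $|b|$ it follows from the first. Therefore $|U_{ab}|/\nu$ and $|W_{ab}|$ are at most $C_k([a][b])^{-k}$ for every $k$. With (4), this gives

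$$|B_{ab}|\le C_k([a][b])^{-k}\big(1+\min(\nu,\,t\nu^{\alpha-1})\big) \tag{10}$$

for all $n$ and $t$.

## V. High-temperature results

The thermal quantum number, the thermal frequency and the saturation time are

$$M=(T/\kappa)^s,\qquad\omega_T=\Omega M^{\alpha-1},\qquad t_*=\frac{M}{(\alpha-1)\omega_T}=\frac{(T/\kappa)^{1/N}}{(\alpha-1)\Omega}.$$

I use the scaled variables $u=\nu/M$, $\tau=\omega_Tt$ and $\sigma=t/t_*=(\alpha-1)\tau/M$. The limiting distribution of $u$ and its moments are

$$\rho(u)=\frac{e^{-u^\alpha}}{\Gamma(1+s)},\qquad\mu(r)=\int_0^\infty u^r\rho\,du=\frac{\Gamma((r+1)s)}{\Gamma(s)} .$$

In particular,

$$\mu(r+\alpha)=(r+1)s\,\mu(r). \tag{11}$$

Two functions describe the OTOC. The first is classical. In the potential $V_0$, the Poisson bracket $\{x(t),p\}$ at phase advance $\varphi=\Omega I^{\alpha-1}t$ is

$$J(\theta,\varphi)=(1-\xi)X'(\theta+\varphi)P(\theta)-\xi X(\theta+\varphi)P'(\theta)-(\alpha-1)\varphi\,X'(\theta+\varphi)P'(\theta).$$

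The classical thermal OTOC is therefore

$$\mathcal C(\tau)=\int_0^\infty du\,\rho(u)\,\overline{J(\theta,\tau u^{\alpha-1})^2}. \tag{12}$$

It is continuous, and it is strictly positive because $J(\theta,0)=1$. The Riemann–Lebesgue lemma gives

$$\mathcal C(\tau)\simeq(\alpha-1)^2F_2\,\tau^2\quad(\tau\to\infty),\qquad F_2=\overline{X'^2}\;\overline{P'^2}\;\mu(2\alpha-2). \tag{13}$$

The second function describes the quantum crossover:

$$F(\sigma)=4\sum_{a,b}|X_a|^2|P_b|^2\int_0^\infty du\,\rho(u)\,u^2\sin^2\!\Big(\frac{ab\,\sigma}{2u^{2-\alpha}}\Big). \tag{14}$$

It is positive for $\sigma>0$. It satisfies $F(\sigma)\simeq F_2\sigma^2$ as $\sigma\to0$, and $F(\infty)=2\,\overline{X^2}\;\overline{P^2}\,\mu(2)$. Put $R(\sigma)=F(\sigma)/(F_2\sigma^2)$ and $R(0)=1$.

**Theorem 1.** *For every $A>0$,*

$$\lim_{T\to\infty}\ \sup_{0\le t\le T^A}\left|\frac{O_T(t)}{\mathcal C(\omega_Tt)\,R(t/t_*)}-1\right|=0. \tag{15}$$

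*Moreover, $O_T(t)\le CL^2$ for all $t\geq 0$ and $T\ge1$, where $L=1+\min(M,\omega_Tt)$.*

*Proof.* By (2), $e^{-\beta E_n}\le Ce^{-u^\alpha/2}$, and $e^{-\beta E_n}\simeq e^{-u^\alpha}$ uniformly on compact subsets of $u>0$. Hence $Z(\beta)\simeq M\Gamma(1+s)$. By (10),

$$|B_{ab}|\le C_kL(1+u)([a][b])^{-k}.$$

This proves the upper bound. It also shows that, for any $\epsilon>0$, the thermal average of (8) can be restricted to a fixed interval $0<u_1\le u\le u_2$ and a fixed finite set of indices, with an error below $\epsilon L^2$. This error bound is uniform in $t$ and in large $T$. I make this restriction, take $T\to\infty$, and then remove it.

It suffices to prove that the ratio in (15) tends to one along every sequence $(T,t)$ on which $\tau$ and $\sigma$ have limits $\tau_0,\sigma_0\in[0,\infty]$. There are three cases. In each, $\mathcal CR$ is comparable to $L^2$, so the truncation is harmless.

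*(a) $\tau_0<\infty$.* Put $\varphi=\tau_0u^{\alpha-1}$. By (3) and (9), the phase in (8) tends to $e^{i(a-a')\varphi}$, and

$$B_{ab}\to X_aP_b\big[\xi b-(1-\xi)a+i(\alpha-1)ab\,\varphi\big].$$

Multiplying this limit by $e^{ia\varphi}$ and summing over $a+b=j$ gives the $j$th Fourier coefficient of $iJ(\cdot,\varphi)$. Parseval's identity then gives $O_T\to\mathcal C(\tau_0)$. Since $R(\sigma)\to1$, the claim follows.

*(b) $\tau_0=\infty$ and $\sigma_0<\infty$.* Now, uniformly in $u$,

$$\frac{B_{ab}}\tau\to(\alpha-1)\,u\,X_aP_b\,\frac{e^{iab\sigma_0u^{\alpha-2}}-1}{\sigma_0},$$

with the quotient defined by continuity at $\sigma_0=0$.

For $a\ne a'$, the sequence $E_{n+a}-E_{n+a'}$ has leading exponent $\gamma=\alpha-1$, and $tM^\gamma\propto\tau\to\infty$. Lemma 2(i) removes these terms. The remaining terms have $a=a'$ and $b=b'$. They form a Riemann sum and give $O_T/\tau^2\to(\alpha-1)^2F_2R(\sigma_0)$. By (13), this is the claim.

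*(c) $\sigma_0=\infty$.* Uniformly in $u$ and in all $t$,

$$B_{ab}/M=uX_aP_b\big(e^{it\Delta_{ab}}-1\big)+o(1).$$

Only $ab\ne0$ contributes. Multiplying out (8) produces phases $e^{it\phi_n}$ with

$$\phi_n=E_{n+a}-E_{n+a'}+\varepsilon\Delta_{ab}-\varepsilon'\Delta_{a'b'},\qquad\varepsilon,\varepsilon'\in\{0,1\}.$$

If $a\ne a'$, the leading exponent is $\alpha-1$. If $a=a'$ and $\varepsilon\ne\varepsilon'$, it is $\alpha-2$, and $tM^{\alpha-2}\propto\sigma\to\infty$. Lemma 2(i) removes both types of term.

For each $(a,b)$, two terms with $\phi_n=0$ remain. Hence

$$O_T/M^2\to2\mu(2)\sum_{a,b}|X_a|^2|P_b|^2=F(\infty).$$

By (13), $\mathcal CR\simeq M^2F(\sigma)\simeq M^2F(\infty)$ as well. ∎

### The rise

For $\omega_T^{-1}\ll t\ll t_*$, Theorem 1 gives $O_T\simeq(\alpha-1)^2F_2\omega_T^2t^2$.

The coefficient can be simplified. Eq. (1) gives $\overline{X'^2}=2/\Omega$ and $\overline{P'^2}=\overline{V_0'(X)^2}/\Omega^2$. Integration by parts in the classical Gibbs measure of $V_0$ gives

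$$M^{3\alpha-2}\mu(3\alpha-2)\,\overline{V_0'(X)^2}=\langle V_0'^2\rangle_{\rm cl}=T\langle V_0''\rangle_{\rm cl}.$$

Using (11), I obtain

$$O_T(t)\simeq\frac{2(N-1)^2}{(N+1)(3N-1)}\,\langle V_0''\rangle_{\rm cl}\;t^2, \tag{16}$$

where

$$\langle V_0''\rangle_{\rm cl}=\frac{N(2N-1)}2\,\frac{\Gamma(1-\frac1{2N})}{\Gamma(\frac1{2N})}\,(4T)^{1-1/N}.$$

The growth exponent is 2 for every $N$. At fixed couplings, no parametrically long window of exponential growth survives as $T\to\infty$.

### The plateau

For $t_*\ll t\le T^A$, Theorem 1 gives $O_T\simeq\Pi_T$, where $\Pi_T=M^2F(\infty)$. On the other hand, Lemma 1 gives

$$\langle x^2\rangle_T\simeq M^{2\xi}\,\overline{X^2}\mu(2\xi),\qquad\langle p^2\rangle_T\simeq M^\alpha\,\overline{P^2}\mu(\alpha)=T/2 .$$

Since $2\xi+\alpha=2$, Eq. (11) yields $\mu(2)=(1+2\xi)\mu(2\xi)\mu(\alpha)$. Therefore

$$\Pi_T=\frac{N+3}{N+1}\,\frac{\Gamma(\frac3{2N})}{\Gamma(\frac1{2N})}\,T(4T)^{1/N},\qquad\boxed{\ \lim_{T\to\infty}\frac{\Pi_T}{2\langle x^2\rangle_T\langle p^2\rangle_T}=\frac{N+3}{N+1}\ } \tag{17}$$

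The OTOC overshoots this value before settling. To see this, consider the density of $v=u^{\alpha-2}$ under $u^2\rho\,du$, which is proportional to $v^{-(3N+5)/2}e^{-v^{-N}}$. Extended by zero to $v\le0$, it is smooth and all its derivatives are integrable. By (14), $F(\sigma)-F(\infty)$ is a sum of cosine transforms of this density. It therefore decays faster than any power, and its integral over $\sigma>0$ vanishes. Since $F(0)=0$, the function $F$ must exceed $F(\infty)$ somewhere.

Some upper limit on $t$ in (15) is unavoidable. At fixed $T$, the OTOC is almost periodic, so it returns arbitrarily close to $O_T(0)=1$. Theorem 1 shows that such revivals take longer than any power of $T$. For averages over time, no upper limit is needed.

**Theorem 2.** *(i) Let $T\to\infty$ and $\ell/t_*\to\infty$. The mean square of $O_T(t)/\Pi_T-1$ over a time interval of length $\ell$ tends to zero, uniformly in the position of the interval.*

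*(ii) For $V=V_0$, the infinite-time averages satisfy*

$$c_n^{\rm av}=2\langle n|x^2|n\rangle\langle n|p^2|n\rangle+O(1),\qquad O_T^{\rm av}=\Pi_T+O(1). \tag{18}$$

*Proof.* The truncation and the expansion in case (c) above are uniform in all $t$, with errors measured relative to $M^2$. Part (i) follows by using Lemma 2(ii) in place of Lemma 2(i). Part (ii) is proved in Appendix C. ∎

Eq. (18) explains the factor in (17). The factorized value is correct at fixed energy, but the thermal average of a product differs from the product of thermal averages. For one degree of freedom, relative energy fluctuations stay of order one at high temperature, and both factors increase with energy. A related effect of energy conservation on late-time OTOCs in many-body systems is discussed in Ref. [10].

### The quartic oscillator

For $N=2$, the orbit is a Jacobi cn function with nome $e^{-\pi}$. Its Fourier series gives $X_a=\Omega/\cosh(\pi a/2)$ for odd $a$ and $X_a=0$ for even $a$, where $\Omega^3=192\pi^6/\Gamma(\frac14)^8$. Also $P_a=ia\Omega X_a/2$. Thus, for $T^{-1/4}\ll t\le T^A$,

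$$O_T(t)\simeq\frac{4\Omega^6M^2}{\Gamma(\frac74)}\sum_{a,b=1,3,\dots}\frac{b^2}{\cosh^2\frac{\pi a}2\,\cosh^2\frac{\pi b}2}\int_0^\infty du\,u^2e^{-u^{4/3}}\sin^2\!\Big(\frac{ab\,t}{2t_*u^{2/3}}\Big), \tag{19}$$

with $M\approx0.787\,T^{3/4}$ and $t_*\approx1.393\,T^{1/2}$. The two limits are

$$O_T\simeq\frac45\frac{\Gamma(\frac34)}{\Gamma(\frac14)}\,T^{1/2}t^2\quad(t\ll t_*),\qquad O_T\simeq\frac{10}3\frac{\Gamma(\frac34)}{\Gamma(\frac14)}\,T^{3/2}\quad(t\gg t_*).$$

The plateau is therefore $1.127\,T^{3/2}$, whereas $2\langle x^2\rangle_T\langle p^2\rangle_T$ is $0.676\,T^{3/2}$. For the pure quartic potential, (18) shows that the relative correction to the time-averaged plateau is only $O(T^{-3/2})$.

### The spectral form factor

Ref. [3] obtained the early-time law $g=(1+T^2t^2)^{-3/4}$ for $N=2$. The next theorem determines when this law ends and what follows it. Define

$$t_d=\frac{2\pi}{\omega_T}\Big(\frac{\ln M}{2N}\Big)^{-\frac{N-1}{2N}}, \tag{20}$$

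which is the classical period in $V_0$ at energy $T\ln M/(2N)$.

**Theorem 3.** *As $T\to\infty$, the following hold.*

*(i) For fixed $r<1$, $g(\beta,t)\simeq(1+T^2t^2)^{-s}$ uniformly on $0\le t\le rt_d$. In particular, $g(\beta,rt_d)=M^{-1-1/N+o(1)}$ for $0<r<1$.*

*(ii) For fixed $r>1$, $g(\beta,rt_d)=M^{-1-2\delta+o(1)}$, where $\delta=\frac1{2N}r^{-2N/(N-1)}<\frac1{2N}$.*

*(iii) As a distribution on $\tau>0$,*

$$M\,g(\beta,\tau/\omega_T)\to G(\tau)=\frac1{(\alpha-1)\Gamma(1+s)^2}\sum_{k\ge1}\frac{u_k}k\,e^{-2u_k^\alpha},\qquad u_k=\Big(\frac{2\pi k}\tau\Big)^{\frac1{\alpha-1}}. \tag{21}$$

The proof is in Appendix D. It rests on the familiar Poisson resummation into periodic orbits [11].

Parts (i) and (ii) identify $t_d$ as the dip time: before $t_d$ the power law holds, and after it $g$ is larger by a power of $M$. For the quartic oscillator,

$$t_d\simeq\frac{\Gamma(\frac14)^2}{2\sqrt\pi}\Big(\frac3{16}\,T\ln T\Big)^{-1/4},$$

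and the decay ends at height $T^{-9/8+o(1)}$.

As $\tau\to\infty$, Eq. (21) becomes a Riemann sum with limit $2^{-s}/\Gamma(1+s)$. This is the plateau value $\lim MZ(2\beta)/Z(\beta)^2$. As $\tau\to0$, $G$ vanishes faster than any power. The recovery thus has no linear ramp of the random-matrix type.

## VI. Summary and Conclusions

In this work, I determined the high-temperature OTOC of polynomial anharmonic oscillators on all time scales up to arbitrary powers of $T$. It equals the classical OTOC times the explicit factor $R(t/t_*)$. Terms of lower degree in the potential drop out at leading order.

The OTOC grows as $t^2$, overshoots at $t\propto T^{1/N}$, and settles at $\frac{N+3}{N+1}$ times the value previously proposed. The spectral form factor dips at the time (20) and recovers according to (21). Its recovery takes a few classical periods, far less than the saturation time of the OTOC.

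These results are asymptotic in $T$, and I have given a rate of convergence for the OTOC only for the time average (18). Non-integer $N$ is not covered, because Eq. (2) and Appendix A use smoothness of the potential.

## Appendix A: Proof of Lemma 1

**Rescaling.** For any finite set of $n$, the bounds (5) hold because eigenfunctions are Schwartz functions. So let $n$ be large, and put $h=1/\nu$, $x=\nu^\xi y$ and $p=\nu^{1-\xi}\hat\eta$ with $\hat\eta=-ih\partial_y$. Then $H=\nu^\alpha\hat K$, where

$$K=\eta^2+\nu^{-\alpha}V(\nu^\xi y)\ \to\ \eta^2+V_0(y)$$

coefficient by coefficient. The eigenvalues of $\hat K$ are $\lambda_m=\nu^{-\alpha}E_m$. In the window $|m-n|\le2\sqrt n$, Eq. (2) gives $\lambda_m\to\kappa$ and $(\lambda_{m+1}-\lambda_m)/h\to\Omega$ uniformly. Below, $m$ lies in this window and vector errors are in norm.

**Weyl calculus.** Write $\hat f={\rm Op}(f)$ for the Weyl quantization of a symbol whose derivatives are all bounded by multiples of one power of $1+y^2+\eta^2$, uniformly in $h$. I use the following standard facts [12, Chs. 7–8].

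- $\hat f\hat v={\rm Op}(fv+\frac{ih}2\{f,v\}+h^2r)$ and $[\hat f,\hat v]={\rm Op}(ih\{f,v\}+h^3r')$, with $r,r'$ of the same class.
- $\hat f$ is uniformly bounded if $f$ and its derivatives are bounded.
- For general $f$, the operator $\hat f(\hat K+1)^{-k}$ is uniformly bounded for large $k$, by ellipticity. In particular, $\hat f\psi_m=O(1)$.

Each estimate involves only finitely many derivatives of the symbols.

**Decay.** For $f=y$ or $\eta$, the $k$-fold commutator of $\hat K$ with $\hat f$ is $h^k$ times a polynomial operator with bounded coefficients. Hence

$$|\lambda_{n+a}-\lambda_n|^k\,|\langle n+a|\hat f|n\rangle|\le C_kh^k.$$

Together with (4), this proves the first bound in (5).

**Localization.** From $\hat v(\hat K-\lambda_m)\psi_m=0$ one obtains

$${\rm Op}\big(v\,(K-\lambda_m)\big)\psi_m=-\frac{ih}2{\rm Op}\big(\{v,K\}\big)\psi_m+O(h^2). \tag{A1}$$

Applying this twice shows that a symbol divisible by $(K-\lambda_m)^2$ acts on $\psi_m$ as $O(h^2)$. This includes every symbol that vanishes in a fixed neighborhood of $K=\kappa$.

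On the annulus $\kappa/2\le K\le2\kappa$, let $\theta$ be the angle variable of $K$, measured from the right turning point, and let $\omega(K)$ be the frequency. Both converge smoothly to those of the pure power. Choose a real cutoff $\chi(K)$, supported in the annulus and equal to one near $K=\kappa$. Set $w_a=\chi e^{ia\theta}$, so that $\{w_a,K\}=ia\omega w_a$.

For smooth $\zeta$, Taylor expansion about $\lambda_m$ and (A1) give

$${\rm Op}\big(\zeta(K)w_a\big)\psi_m=\Big[\zeta+\frac{ha}2\,\omega\zeta'\Big](\lambda_m)\;\hat w_a\psi_m+O(h^2[a]^C). \tag{A2}$$

The error is proportional to a fixed $C^k$ norm of $\zeta$.

**Ladder operators.** The commutator formula gives

$$(\hat K-\lambda_m)\hat w_{\pm1}\psi_m=\pm h\,{\rm Op}(\omega w_{\pm1})\psi_m+O(h^3).$$

By (A2), it follows that $(\hat K-\lambda^\pm)\hat w_{\pm1}\psi_m=O(h^3)$ for numbers $\lambda^\pm=\lambda_m\pm h\Omega+o(h)$. Every eigenvalue except $\lambda_{m\pm1}$ lies at least $h\Omega/2$ from $\lambda^\pm$. Therefore

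$$\hat w_{\pm1}\psi_m=\gamma_m^\pm\psi_{m\pm1}+O(h^2),\qquad\gamma_m^\pm=\langle m\pm1|\hat w_{\pm1}|m\rangle .$$

Near $K=\kappa$ one has $w_aw_b=w_{a+b}$ and $\{w_a,w_b\}=0$. Hence

$$\hat w_a\hat w_{\pm1}\psi_m=\hat w_{a\pm1}\psi_m+O(h^2[a]^C),\qquad\hat w_0\psi_m=\psi_m+O(h^2). \tag{A3}$$

Since $\hat w_{-1}=\hat w_1^\dagger$, this implies $|\gamma_m^\pm|=1+O(h^2)$ and $\gamma_{m+1}^-=(\gamma_m^+)^*$. These numbers are real, because $w_1(y,-\eta)=w_1(y,\eta)^*$ makes $\hat w_1$ a real operator.

Choose the signs of the eigenfunctions in the window so that $\gamma_m^\pm=1+O(h^2)$. Iterating (A3) then gives

$$\hat w_a\psi_m=\psi_{m+a}+O(h^2[a]^C)\qquad\text{for }|a|,\ |m-n|\le\sqrt n .$$

**Matrix elements.** For $f=y$ or $\eta$, expand $\chi f=\sum_af_a(K)w_a$. The coefficients $f_a$ and all their derivatives decay faster than any power of $a$. So the errors in (A2) can be summed, and the terms with $|a|>\sqrt n$ are $O(h^2)$. For $|m-n|\le\sqrt n$, this yields

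$$\hat f\psi_m=\sum_{|a|\le\sqrt n}\Big[f_a+\frac{ha}2\,\omega f_a'\Big](\lambda_m)\;\psi_{m+a}+O(h^2). \tag{A4}$$

As $h\to0$, $f_a(K)\to Q_a(K/\kappa)^{d/\alpha}$ smoothly. Since $X_1>0$, the signs chosen above agree with the convention of Section II.

Using (A4) at $m=n$ and $m=n+1$ proves (6). It also shows that the difference in (5), divided by $\nu^d$, is at most $C_k(h[a]^{-k}+h^2)$. By the decay estimate, the same quantity is at most $C_k[a]^{-2k}$. Since $\min(h^2,[a]^{-2k})\le h[a]^{-k}$, the second bound in (5) follows.

For $V=V_0$, the limiting form of $f_a$ is exact and $\lambda_n=\kappa+O(h^2)$. In that case (A4) gives (7). ∎

## Appendix B: Proof of Lemma 2

Approximating $w$ by step functions reduces both claims to $w=1$.

**(i)** Truncate the expansion of $\phi_n$ to a finite sum of powers $\phi(\nu)$ with error $O(\nu^{-A-1})$. This changes $S_M$ by $O(1/M)$. Put $\Lambda=tM^\gamma$. Since $\gamma$ is not an integer, $|t\phi^{(k)}(\nu)|$ is comparable to $\Lambda M^{-k}$ throughout the range, for each fixed $k\ge1$.

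If $\Lambda\le M^{1/2}$, then $t\phi'$ is monotone and tends to zero. The first-derivative test [13, Lemmas 4.2 and 4.8] gives $S_M=O(\Lambda^{-1}+M^{-1})\to0$.

Otherwise, choose $k\ge2$ with $M^{k-3/2}\le\Lambda\le M^{k-1/2}$. Only finitely many $k$ occur, because $t\le M^A$. Van der Corput's test [13, Theorems 5.9 and 5.13] states that if $|f^{(k)}|$ is comparable to $\lambda$ on an interval of length $O(M)$, then

$$\Big|\sum e^{if(n)}\Big|\le C\big(M\lambda^{1/(2D-2)}+M^{1-2/D}\lambda^{-1/(2D-2)}\big),\qquad D=2^{k-1}. \tag{B1}$$

Here $M^{-3/2}\le\lambda\le M^{-1/2}$. Both terms are $o(M)$, since $\frac3{4D-4}<\frac2D$ for $D\ge2$.

**(ii)** The expansion gives $|\phi_n-\phi_m|\ge c|n-m|M^{\gamma-1}$ in the summation range. The mean of $|S_M|^2$ is therefore at most

$$\frac1{M^2}\sum_{n,m}\min\Big(1,\frac2{\ell|\phi_n-\phi_m|}\Big)\le C\Big(\frac1M+\frac{\ln(2+\ell M^\gamma)}{\ell M^\gamma}\Big)\to0.\qquad∎$$

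## Appendix C: The infinite-time average

Let $V=V_0$, and write

$$c_n(t)=\|x(t)p\psi_n\|^2+\|p\,x(t)\psi_n\|^2-2\,{\rm Re}\,\langle p\,x(t)\psi_n,\;x(t)p\psi_n\rangle .$$

The last term is a sum over $a+b=a'+b'$, with frequencies $E_{n+a}-E_{n+a'}+\Delta_{ab}$. By parity, all four indices are odd. Terms with an index larger than $\nu^{1/3}$ in modulus sum to $O(1)$, by (5).

For large $n$, none of the other frequencies vanishes. If $a\ne a'$, this follows from (4). If $a=a'$, then $\Delta_{ab}$ is, up to sign, a sum of $|ab|$ positive second differences.

Since the spectrum is simple, time averaging gives

$$c_n^{\rm av}=\sum_b|p_b(n)|^2\langle n+b|x^2|n+b\rangle+\sum_a|x_a(n)|^2\langle n+a|p^2|n+a\rangle+O(1).$$

Now use (5), (7) and $|Q_{-a}|=|Q_a|$, which imply

$$\langle n|q^2|n\rangle=\nu^{2d}\big(\overline{Q^2}+O(\nu^{-2})\big),\qquad\sum_aa\,|q_a(n)|^2=O(\nu^{2d-1}).$$

The first relation gives, for all $b\ge-n$,

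$$\langle n+b|q^2|n+b\rangle=\nu^{2d}\,\overline{Q^2}\,\big(1+2db/\nu+O([b]^2\nu^{-2})\big).$$

By the second relation, the term linear in $b$ contributes $O(1)$ to $c_n^{\rm av}$. Hence $c_n^{\rm av}=2\,\overline{X^2}\;\overline{P^2}\,\nu^2+O(1)$, which is the first half of (18).

For the second half, take $r=0$ or $2$. Replacing $E_n$ by $\kappa\nu^\alpha$ changes $\sum\nu^re^{-\beta E_n}$ by $O(M^{r-1})$, because $E_n-\kappa\nu^\alpha=O(\nu^{\alpha-2})$.

The resulting sum is the midpoint rule for $f(\nu)=\nu^re^{-(\nu/M)^\alpha}$. Its error is at most $C\int_0^\infty|f''|\,d\nu=O(M^{r-1})$, since $\alpha>1$. So the thermal average of $\nu^2$ is $M^2\mu(2)+O(1)$, and $O_T^{\rm av}=\Pi_T+O(1)$. ∎

## Appendix D: Proof of Theorem 3

Put $z=\beta+it$. In parts (i) and (ii), $z\to0$ and $\tau\le1$ for large $T$. Truncate (2) to a function $\mathcal E(\nu)$ with error $O(\nu^{-2})$, and fix $\nu_0$ beyond which $\mathcal E$, $\mathcal E'$ and $\mathcal E''$ are positive. Then

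$$Z(z)=\sum_{\nu>\nu_0}e^{-z\mathcal E(\nu)}+O(1).$$

Three estimates are needed.

**The integral.** One has $d\nu/d\mathcal E=s\kappa^{-s}\mathcal E^{s-1}+O(\mathcal E^{s-1-1/2N})$, and this relation may be differentiated. Split the integral at $\mathcal E=1/|z|$ and integrate by parts above that point. This gives

$$\int_{\nu_0}^\infty e^{-z\mathcal E}d\nu\simeq\Gamma(1+s)(\kappa z)^{-s},\qquad\sup_{\nu'\geq\nu_0}\Big|\int_{\nu_0}^{\nu'}e^{-it\mathcal E}d\nu\Big|\le Ct^{-s}. \tag{D1}$$

**Low levels.** On a range where $t\mathcal E'\le2\pi(1-\epsilon)$, the sum and the integral of $e^{-it\mathcal E}$ differ by $O_\epsilon(1)$ [13, Lemma 4.8]. By partial summation, this remains true with any monotone weight between 0 and 1.

**High levels.** On a dyadic block around $\nu=Mu$ with $u\ge1$, $t\mathcal E''$ is comparable to $\tau u^{\alpha-2}/M$. Eq. (B1) with $k=2$ and the trivial bound show that every partial sum of $e^{-it\mathcal E}$ in the block is $O(uM(1+M\tau)^{-1/2})$. The same holds for integrals [13, Lemma 4.4]. Hence the sum and the integral of $e^{-z\mathcal E}$ over $\nu\ge Mu'$, with $u'\ge1$, are both

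$$O_\epsilon\big(M(1+M\tau)^{-1/2}e^{-(1-\epsilon)u'^\alpha}\big). \tag{D2}$$

An additional monotone weight between 0 and 1 is again allowed.

**(i)** Choose $\frac1{2N}<\delta'<\frac1{2N}r^{-2N/(N-1)}$, and split at $u'^\alpha=\delta'\ln M$. For $t\le rt_d$, the low-level estimate applies below this point and (D2) applies above it.

The main term in (D1) is comparable to $M(1+M\tau)^{-s}$ in modulus, and it tends to infinity. Since $s=\frac12+\frac1{2N}$, the relative size of (D2) is $O(M^{1/2N-(1-\epsilon)\delta'})$, which tends to zero for small $\epsilon$. Hence $Z(z)\simeq\Gamma(1+s)(\kappa z)^{-s}$ uniformly, which proves (i).

**(ii)** Let $\nu_1$ solve $t\mathcal E'(\nu_1)=2\pi$. Then $\nu_1=M^{1+o(1)}$ and $\beta\mathcal E(\nu_1)=(\delta+o(1))\ln M$. Use a smooth partition of unity in $v=\nu/\nu_1$. It consists of a narrow bump equal to one on $|v-1|\le\epsilon_0$, and a monotone function on each side.

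By the low-level estimate and (D1), the lower part is $O(t^{-s})=M^{1/2-1/2N+o(1)}$. By (D2), the upper part is $O(M^{1/2-(1+\epsilon_0)\delta+o(1)})$.

Apply Poisson summation to the middle part. The $k$th term is an oscillatory integral with large parameter $\nu_1$. Its phase converges smoothly to $2\pi(kv-v^\alpha/\alpha)$, and its amplitude has bounded derivatives.

Only $k=1$ has a stationary point. Integration by parts bounds the sum of all other terms by $O(1)$. Stationary phase gives the $k=1$ term the modulus

$$(1+o(1))\sqrt{\frac{\nu_1}{\alpha-1}}\;e^{-\beta\mathcal E(\nu_1)}+O(1)=M^{1/2-\delta+o(1)}.$$

This dominates the other two parts, since $0<\delta<\frac1{2N}$. Squaring and dividing by $Z(\beta)^2$ proves (ii).

**(iii)** For $f\in C_c^\infty(0,\infty)$, let $\tilde f(v)=\int f(\tau)e^{-iv\tau}d\tau$. Then

$$\frac1M\int f(\tau)\,|Z(\beta+i\tau/\omega_T)|^2d\tau=\frac1M\sum_{n\geq0}\sum_{a\geq-n}e^{-\beta(E_n+E_{n+a})}\,\tilde f\Big(\frac{E_{n+a}-E_n}{\omega_T}\Big).$$

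By (4), the sum over $a$ is bounded by $C(1+u^{1-\alpha})e^{-u^\alpha/2}$, which is integrable because $\alpha<2$. That sum also converges uniformly on compact subsets of $u>0$. By (3) and Poisson summation, the limit is

$$\int_0^\infty du\,e^{-2u^\alpha}\sum_a\tilde f(au^{\alpha-1})=\sum_{k\ge1}\int_0^\infty du\,e^{-2u^\alpha}\,2\pi u^{1-\alpha}f(2\pi ku^{1-\alpha}).$$

Substituting $\tau=2\pi ku^{1-\alpha}$ in the $k$th term, and using $Z(\beta)\simeq M\Gamma(1+s)$, gives (21). ∎
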